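\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\title{Collision Parameters of Homoclinic Orbits in a Symmetric Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
At large $c$, the orbits of $x_{n+1}+cx_n+x_{n-1}=3x_n^3$ homoclinic to the origin are labelled by finite ternary words. We determine, for words of arbitrary length, which orbits can be continued close to $c=2$ and where they end. Exactly four words reach $c=2$. Any other word comes close only if it consists of copies of these four separated by long strings of zeros. If $L$ is the least distance between the copies, the orbit ends at $c=2+\pi^2/L+O(L^{-3/2}\log L)$, uniformly in the number of copies. An explicit rule gives the next term from the word. When a single copy, or a symmetric pair, dominates this rule, we also identify the orbit with which the given one collides.
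\end{abstract}

\section{Introduction}

The subject of this paper is the parameter value at which a given homoclinic orbit (HO) of an area-preserving map ceases to exist. For the map studied here, HOs are the localized standing waves of the discrete nonlinear Schr\"odinger lattice. At weak coupling, symbolic dynamics labels each of them by a finite word \cite{MA,BBJ,ABK}. Bai and Zheng \cite{BZ} numerically followed the symmetric HOs with words of length at most seven, tabulated their collisions, and derived forbidden zones that restrict the order of the collisions. Only four of their orbits survived to the continuum limit. Alfimov, Brazhnyi and Konotop \cite{ABK} computed a table for short words that includes asymmetric ones. Multi-pulse states have been described by an approximate balance between the interaction of pulses and their pinning to the lattice \cite{KKM}. Parker, Kevrekidis and Sandstede \cite{PKS} proved that, at a fixed parameter, copies of a transversal HO can be glued if their distances exceed an unspecified threshold. To our knowledge, no law for the collision parameter of a general word has been obtained.

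The map in question is
\[
x_{n+1}+cx_n+x_{n-1}=3x_n^3,\qquad c>2. \tag{1.1}
\]
We prove that $+$, $-$, $+-$ and $-+$ are the only words of any length that persist down to $c=2$. The other words that come close to $c=2$ are made of these four at large mutual distances. If $L$ is the least distance, the orbit ends at
\[
c=2+\frac{\pi^2}{L}-\frac{\pi}{L^{3/2}}
\left[\log\frac{\Theta L^2}{8\pi^2\,(d+L^{-1/2})}+R\right]. \tag{1.2}
\]
Here $d$ is read off the word by (2.2), and $\Theta>0$ is the constant (2.6). The remainder $R$ is bounded uniformly over all words, and it tends to zero when $d\sqrt L\to\infty$. In particular, the gluing threshold is asymptotic to $\pi^2/(c-2)$.

Several of our tools are borrowed. The separatrix map has been used to locate secondary tangencies \cite{RK} and, together with invariant circles, to bound the stochastic layer \cite{Tr}. Our construction of it follows Fontich and Sim\'o \cite{FS}. Asymptotic formulas for exponentially small splitting are known for many maps \cite{Ge,MSS,BGM}. We derive the one needed here from the Fourier formulation of \cite{JW}, because we must know that its constant is nonzero; positivity was used for that purpose in \cite{Su}. Topological invariants of homoclinic branches appear in \cite{SDM}. The new results are the collision law and the pairing rule. Their uniformity in the word comes from the fact that the reflection symmetry confines each pulse to one lattice cell along the entire branch.

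Section 2 treats the simplest HOs and the normal form. Section 3 describes all HOs near $c=2$ and relates them to words. The collisions are determined in Sec.~4, and Sec.~5 is a summary.

\section{Preliminary}

\subsection{Symmetries, words and branches}

With $u_n=(-1)^n\sqrt3\,x_n$, Eq.~(1.1) becomes
\[
u_{n+1}+u_{n-1}=cu_n-u_n^3,\qquad c=2\cosh h,\quad h>0. \tag{2.1}
\]
It is invariant under $u\to-u$, under shifts and under the reflections $n\to m-n$. Let $\mathcal M$ be the set of pairs $(c,u)$ in which $u$ is a nonzero solution tending to zero at both ends. We use the supremum norm and count shifted sequences as distinct. An HO is transversal when
\[
(Hv)_n=-v_{n+1}-v_{n-1}+(c-3u_n^2)v_n
\]
has no decaying null vector. Near such a point $\mathcal M$ is a graph over $c$.

A \emph{word} is a nonzero, finitely supported sequence $S=(s_n)$ with $s_n\in\{+,0,-\}$. For large $c$ the implicit function theorem gives a transversal HO with $u_n/\sqrt c\to(-1)^ns_n$. Its continuation is the \emph{branch} of $S$. There are three natural meanings of its end.
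\begin{itemize}
\item $(c_b,\infty)$ is the largest interval in $(2,\infty)$ on which the branch stays transversal.
\item For a symmetric or antisymmetric word, $c_s$ is defined likewise, counting only null vectors with the symmetry of the orbit. This is the kind of collision tabulated in \cite{BZ}.
\item $c_e$ is the infimum of $c$ on the connected component of $\mathcal M$ containing the branch.
\end{itemize}
Thus $2\le c_e\le c_s\le c_b$, and no sequence of bifurcations leads from $S$ to an orbit below $c_e$.

A \emph{block} of $S$ is a maximal run of sites on which $(-1)^ns_n$ has a constant nonzero value. Let the blocks have centres $z_1<\dots<z_N$ and values $\sigma_1,\dots,\sigma_N$. A block of length at most two is one of the \emph{primary} words $+$, $-$, $+-$, $-+$. If all blocks are primary, put
\[
L_j=z_{j+1}-z_j,\qquad L=L(S)=\min_jL_j,
\]
with $L=\infty$ for $N=1$. If some block is longer, put $L=0$. For $0<L<\infty$ define
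\[
r_j(h)=\sigma_j\sigma_{j+1}e^{-h(L_j-L)},\quad r_0=r_N=0,\qquad
d(h)=\max_{1\le j\le N}|r_j(h)-r_{j-1}(h)|. \tag{2.2}
\]
Without an argument, $r_j$ and $d$ denote the values at $h=\pi/\sqrt L$. Since some $|r_j|$ equals one, $2/N\le d\le2$. Constants $C$ never depend on $h$ or on the word.

\subsection{Primary orbits and their superpositions}

\begin{lemma}
The branches of the primary words are transversal for all $c>2$. Up to sign, $u$ is positive and symmetric, and it decreases away from its centre.
\end{lemma}

\begin{proof}
Put the centre at $0$. The sites are then $n\in\mathbb Z$ or $n\in\mathbb Z+\frac12$, and we set $\nu=1$ or $\nu=-1$ respectively. For even $f$ and odd $v$ write $\hat f(k)=\sum f_n\cos kn$ and $\tilde v(k)=\sum v_n\sin kn$. Then $\hat f(2\pi-k)=\nu\hat f(k)$ and
\[
\widetilde{fv}(k)=\frac1{2\pi}\int_0^\pi[\hat f(k-q)-\hat f(k+q)]\,\tilde v(q)\,dq. \tag{2.3}
\]
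Let $\mathcal B$ be the class of even, exponentially decaying $f$ with $\hat f$ nonnegative and nonincreasing on $[0,\pi]$. For $f\in\mathcal B$ the bracket in (2.3) is nonnegative. The class is closed under products. Indeed, (2.3) with $v_n=ng_n$ shows that $\widehat{fg}$ is nonincreasing. It is a convolution of nonnegative functions if $\nu=1$, and it vanishes at $\pi$ if $\nu=-1$.

Call an HO \emph{regular} if $u\in\mathcal B$, $u\ge0$, and $w_n=u_{n-1}-u_n\ge0$ for $n\ge1$.

\emph{Regularity persists.} We have
\[
w_{n+1}+w_{n-1}=(c-u_{n-1}^2-u_{n-1}u_n-u_n^2)\,w_n. \tag{2.4}
\]
For a regular orbit, a zero of $u$, or of $w$ at $n\ge1$, would force two consecutive zeros. So these inequalities are strict. They persist nearby, by continuity on a finite interval and by the maximum principle in the tails.

Next, $\hat u=\widehat{u^3}/(c-2\cos k)$ with $u^3\in\mathcal B$. Hence $-\hat u'\ge2\hat u\sin k/(c-2\cos k)$. If $\nu=1$, the convolution $\widehat{u^3}$ is positive, so $\hat u>0$ and $-\hat u'/\sin k$ has a positive lower bound. If $\nu=-1$, then $\hat u>0$ on $[0,\pi)$ by analyticity, and (2.3) gives $\hat u'(\pi)<0$. So $-\hat u'/\sin(k/2)$ has a positive lower bound. These bounds persist as well. For large $c$ the branch is regular: the maximum principle applies outside the block, and the first term dominates the sine series of $-\hat u'$.

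\emph{Regular orbits are transversal.} Let $\phi=\hat u/2\pi$ on $[-\pi,\pi]$ and $\phi=0$ elsewhere, so that $u_n=\int\phi\, e^{ikn}dk$. Equation (2.1) reads
\[
(c-2\cos k)\phi(k)=\phi^{*3}(k)+\nu\phi^{*3}(k-2\pi)+\nu\phi^{*3}(k+2\pi),\qquad|k|\le\pi, \tag{2.5}
\]
where $\phi^{*m}$ is a convolution power. Let $\zeta_n=\int k\phi\sin kn\,dk$ be minus the derivative of this interpolation of $u$. Then $\tilde\zeta=k\hat u>0$ on $(0,\pi)$ and $3u_n^2\zeta_n=\int k\phi^{*3}\sin kn\,dk$. By (2.5),
\[
\widetilde{H\zeta}(k)=4\pi^2\nu\,[\phi^{*3}(2\pi-k)-\phi^{*3}(2\pi+k)].
\]
The function $\phi$ is a positive superposition of indicators of symmetric intervals, with all half-lengths in $(0,\pi)$ present. Therefore $\phi^{*3}$ decreases strictly on $[0,3\pi]$, and $\widetilde{H\zeta}$ has the sign of $\nu$.

We use the Schur test: a symmetric operator with nonpositive off-diagonal kernel is positive if it maps some positive function to a positive function. Note also that $\langle u,Hu\rangle=-2\sum u_n^4<0$.

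If $\nu=1$, the test applied to $\tilde\zeta$, with the kernel (2.3), shows that $H>0$ on odd sequences. Hence $H>0$ on all sequences vanishing at $0$. This subspace has codimension one, and $u$ is a negative direction, so there is no null vector.

If $\nu=-1$, then $u$ and $\zeta$ span a negative plane. We have $w_{1/2}=0$ and
\[
(Hw)_n=(u_{n-1}^2+u_{n-1}u_n-2u_n^2)w_n>0\qquad(n\ge\tfrac32).
\]
By the test, $H>0$ on sequences vanishing at $\pm\frac12$. This subspace has codimension two, so again there is no null vector.

\emph{Compactness.} Regular orbits satisfy $c-2\le\max u^2\le c$. As $c$ tends to a value above $2$, a subsequence converges pointwise to a nonzero solution that is monotone for $n\ge0$. Its limit at infinity is $0$ or $\sqrt{c-2}$. In the second case (2.4) would give $w>0$ and $w_{n+1}-2w_n+w_{n-1}\le-(c-2)w_n$ on arbitrarily long intervals, contrary to Sturm comparison. So the tails are uniformly small, hence uniformly exponentially decaying, and the limit is regular. The branch therefore continues to every $c>2$.
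\end{proof}

For a word with primary blocks, let $U_S$ be the sum of the primary orbits of its blocks. We need the following uniform version of the gluing in \cite{PKS}.

\begin{lemma}
Fix $c_0>2$. If $L(S)$ is large, then $c_b(S)<c_0$. At $c=c_0$ the distance of the branch from $U_S$ tends to zero as $L\to\infty$, and the branch is the only HO within a fixed distance of $U_S$. All this is uniform in $N$.
\end{lemma}

\begin{proof}
Write (2.1) for $u/\sqrt c$, with parameter $1/c\in[0,1/c_0]$. By Lemma 1 and compactness, the primary orbits decay at a uniform exponential rate. Their linearizations $H_j$ have uniformly bounded inverses in the supremum norm. The residual of $U_S$ is exponentially small in $L$.

Choose cutoffs $\chi_j$ with $\sum\chi_j^2=1$, with increments $O(1/L)$, and with support in $[z_{j-1}+L/3,\,z_{j+1}-L/3]$, where $z_0=-\infty$ and $z_{N+1}=\infty$. At most two of them overlap at any site. Thus $\sum\chi_jH_j^{-1}\chi_j$ inverts the linearization at $U_S$ on both sides, up to $O(1/L)$. The contraction principle gives a locally unique transversal HO, continuous in $1/c$ and equal to $((-1)^ns_n)$ at $1/c=0$.
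\end{proof}

\subsection{Action difference}

The action of an HO is $\mathcal A=\sum(\frac c2u_n^2-u_nu_{n+1}-\frac14u_n^4)$. Let $\psi$ be the bounded function, supported in $[0,\pi]$, that solves
\[
(2-2\cos k)\psi=\psi^{*3}\ \text{ on }(0,\pi),\qquad\psi=\sqrt2+O(k^{3/2}),
\]
and put
\[
\Theta=\psi^{*4}(2\pi). \tag{2.6}
\]

\begin{lemma}
The function $\psi$ exists, is unique and is positive. For small $\omega=\sqrt{c-2}$ there are HOs symmetric about a site and about a bond, both of the form $\sqrt2\,\omega(\sech\omega n+o(1))$ with $n$ measured from the centre. Their actions satisfy
\[
\Delta=\mathcal A_{\rm bond}-\mathcal A_{\rm site}=(2\pi\Theta+o(1))\,e^{-\pi^2/h}.
\]
\end{lemma}

\begin{proof}
We solve (2.5) for every $\nu\in[-1,1]$. Put $\phi(k)=g(k/\omega)$ and $Q=\pi/\omega$. Let $M(q)=\omega^2/(c-2\cos\omega q)$ for $|q|\le Q$ and $M=0$ elsewhere. With $M_0=(1+q^2)^{-1}$ we have $M\le CM_0$ and $|M-M_0|\le C\omega^2$. The function $g_0=2^{-1/2}\sech(\pi q/2)$ solves $g_0=M_0g_0^{*3}$. For $g=g_0+v$ and $\mathcal Tv=3M_0\,(g_0^{*2}*v)$, Eq.~(2.5) becomes
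\[
\begin{split}
(1-\mathcal T)v={}&(M-M_0)(g_0^{*3}+3g_0^{*2}*v)+M(3g_0*v^{*2}+v^{*3})\\
&+\nu M\,[g^{*3}(q-2Q)+g^{*3}(q+2Q)].
\end{split} \tag{2.7}
\]
Let $\langle q\rangle=1+|q|$. We work with even $v$ in the norm $\|v\|=\sup|v|/W$, where
\[
W(q)=(\omega\langle q\rangle)^{3/2}e^{-\lambda|q|},\qquad\lambda=\frac\pi2-B\omega\ge1.
\]
The number $B$ will be large. Until it is fixed, constants do not depend on it.

\emph{The linear part.} We have $3g_0^{*2}(p)=3p/\sinh(\pi p/2)\le(6|p|+C)e^{-\pi|p|/2}$. For $q>0$, the ranges $p<0$ and $p>q$ contribute $O(W(q))$ to $\int g_0^{*2}(p)W(q-p)\,dp$. Moreover
\[
6\int_0^qp(q-p)^{3/2}dp=\tfrac{24}{35}\,q^{7/2}. \tag{2.8}
\]
Hence $\mathcal TW\le\frac34W$ for $|q|\ge q_0$, with $q_0$ independent of $\lambda$. For large $q_0$, the restriction of $\mathcal T$ to this region is also a contraction in $L^2$.

On even $L^2$ functions $\mathcal T$ is compact. It does not have the eigenvalue $1$, since the decaying solutions of $y''=(1-6\sech^2x)y$ are odd. Thus $(1-\mathcal T)v=v_1$ has a unique $L^2$ solution, and the equation gives $|v|\le C\|v_1\|W$ on $|q|\le q_0$. The Neumann series on $|q|>q_0$ extends this bound to all $q$. So $\|(1-\mathcal T)^{-1}\|\le C$.

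\emph{The right side.} For $a,b\ge0$, the convolution of $\langle q\rangle^ae^{-\lambda|q|}$ and $\langle q\rangle^be^{-\lambda|q|}$ is $O(\langle q\rangle^{a+b+1}e^{-\lambda|q|})$. Also $\int_0^\infty\langle p\rangle e^{-B\omega p}dp\le C(B\omega)^{-2}$. For $\|v\|\le1$ we obtain
\[
\omega^2g_0^{*3}\le CB^{-1/2}W,\qquad\omega^2|g_0^{*2}*v|\le CB^{-2}\|v\|W,
\]
\[
\langle q\rangle^{-2}|3g_0*v^{*2}+v^{*3}|\le C\|v\|^2W\qquad(|q|\le3Q).
\]
These bounds also control the second line of (2.7), because for $|q|\le Q$
\[
\frac{M(q)W(q\pm2Q)}{W(q)}\le CQ^{3/2}\langle q\rangle^{-7/2}e^{-2(Q-|q|)}\le C\omega^2.
\]
On the ball $\|v\|\le\beta$, the right side of (2.7) therefore has norm at most $C(B^{-1/2}+\beta^2)$ and Lipschitz constant at most $C(B^{-2}+\beta)$. Fix $\beta$ small and then $B$ large. For small $\omega$ we obtain a solution $\phi_\nu$, smooth in $\nu$. For $\nu=\pm1$ it gives the stated HOs.

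\emph{The limit.} The functions $\psi_{\omega,\nu}=e^{\pi|k|/2\omega}\phi_\nu$ are uniformly bounded. For fixed $k\in(0,\pi)$ they equal $\sqrt2+O(k^{3/2})+o(1)$. Multiply (2.5) by $e^{\pi k/2\omega}$. Each negative argument $k'$ in the convolution acquires the factor $e^{-\pi|k'|/\omega}$, and the shifted terms are $O(e^{-\pi(\pi-k)/\omega})$. So $\psi_{\omega,\nu}$, restricted to $[0,\pi]$, solves the equation for $\psi$ up to a pointwise $o(1)$.

Take any sequence $(\omega_i,\nu_i)$ with $\omega_i\to0$, and let $D(k)=\limsup_{i,j}|\psi_i(k)-\psi_j(k)|$. Then $D\le Ck^{3/2}$, and Fatou's lemma gives
\[
(2-2\cos k)D(k)\le(6+Ck^{3/2})\int_0^k(k-p)D(p)\,dp.
\]
By (2.8), $D=0$ near $0$. By Gronwall's inequality, $D=0$ on $(0,\pi)$. This proves convergence to a solution $\psi$, and the same inequality proves uniqueness. The solution is continuous. It has no first zero, since $\psi^{*3}$ would be positive there. In the same way $e^{\pi^2/\omega}\phi_\nu^{*4}(2\pi)\to\Theta$, uniformly in $\nu$.

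Finally, $\phi_\nu$ is a critical point, among even functions, of
\[
\mathcal A_\nu=\pi\int(c-2\cos k)\phi^2dk-\frac\pi2\phi^{*4}(0)-\pi\nu\,\phi^{*4}(2\pi).
\]
By Poisson summation this is the action when $\nu=\pm1$. Hence $\Delta=\pi\int_{-1}^1\phi_\nu^{*4}(2\pi)\,d\nu$. Since $1/\omega-1/h=O(h)$, the formula follows.
\end{proof}

\subsection{Normal form and matching of the invariant manifolds}

Put $u_n=\sqrt8\,hy_n$ and $p_n=(y_{n+1}-y_{n-1})/2h$. The map $F:(y_n,p_n)\mapsto(y_{n+1},p_{n+1})$ preserves area and is reversed by $I(y,p)=(y,-p)$. On bounded complex sets it differs by $O(h^2)$ from the time-$h$ map of $y''=y-8y^3$.

\emph{The normal form.} We seek $\mu(\rho)$ and
\[
\Phi(\xi,\eta)=\sum_{m\ \rm odd}b_m(\rho)(\xi^m+\eta^m),\qquad\rho=\xi\eta,\quad b_1=1,
\]
such that $y_n=\Phi(\xi e^{\mu hn},\eta e^{-\mu hn})$ is an orbit. If $B_m$ are the corresponding coefficients of $\Phi^3$, the conditions are
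\[
D_m(\mu)b_m=-8B_m,\qquad D_m(\mu)=2h^{-2}(\cosh m\mu h-\cosh h).
\]
For $|\mu-1|\le\frac15$ and $m\ge3$ we have $|D_m|\ge m^2/2$. This follows by writing $D_m$ as a product of two hyperbolic sines and using $|\sinh z|\ge|{\rm Re}\,z|$. Also $D_1=\mu^2-1+O(h^2)$ is invertible near $\mu=1$.

If $|\rho|\le\delta^2$ and $\sum_{m\ge3}|b_m|\delta^m\le\delta$, then $\sum|B_m|\delta^m\le C\delta^3$. Solving the first condition for $\mu$ and the others for $b_m$ is therefore a contraction in the norm $|\mu|+\sum_{m\ge3}|b_m|\delta^{m-1}$, for a small $\delta$ independent of $h$. The resulting $\Phi$ and $\mu$ are analytic for $|\xi|,|\eta|<\delta$ and continuous in $h\ge0$. They satisfy $\mu(0)=1$ and $|\Phi|\le C(|\xi|+|\eta|)$.

The density of $dy\wedge dp$ in $(\xi,\eta)$ is analytic and invariant, so it depends only on $\rho$. At $\rho=0$ it equals $\Omega=-2h^{-1}\sinh h$. Set
\[
Y(\theta,E)=\Phi(e^{\mu\theta},\rho e^{-\mu\theta}),
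\]
and let $P(\theta,E)$ be the corresponding point $(y,p)$. Here $E=\rho+O(\rho^2)$ is chosen so that $dy\wedge dp=\Omega\,d\theta\wedge dE$. Extend $P$ by $P(\theta+h,E)=FP(\theta,E)$. Since $\Phi$ is symmetric and odd, for real $E\ne0$
\[
Y(\theta,E)=\sgn(E)\,Y(-T(E)-\theta,E), \tag{2.9}
\]
where $T(E)=-\mu^{-1}\log|\rho|=-\log|E|+O(|E\log|E||)$.

\emph{Matching.} At $h=0$ we have $Y(\theta,0)=\frac12\sech\theta$, which is regular for $|{\rm Im}\,\theta|<\pi/2$. By the discrete Gronwall inequality, $P$ converges to its value at $h=0$, uniformly near the rectangle $|{\rm Re}\,\theta|\le1$, $|{\rm Im}\,\theta|\le\frac32$, for $E$ in a fixed small disc. On this set consider the equation
\[
P(-\theta-a,\;E-f/2)=I\,P(\theta-a,\;E+f/2) \tag{2.10}
\]
for $(a,f)$. At $h=E=0$ it has the solution $a=f=0$, with Jacobian $2\Omega=-4$. So for small $h$ and $E$ it has a unique small solution, analytic and uniformly bounded.

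Applying $F$ to (2.10) shows that $a$ and $f$ have period $h$ in $\theta$. Applying $I$ shows that $a$ is even and $f$ is odd. From now on we regard them as functions of $(t,E)$ with $t=\theta/h$. Their $m$-th Fourier coefficients are $O(e^{-3\pi|m|/h})$. Put $\varepsilon=e^{-9/h}$. For $|{\rm Im}\,t|\le2$ and $|E|\le2\varepsilon$ it follows that $|f|\le\varepsilon$ and
\[
f=A\sin2\pi t+O(\varepsilon^2),\quad a=a_*+O(\varepsilon),\quad\partial_Ef=O(\varepsilon),\quad\partial_Ea=O(1). \tag{2.11}
\]
These estimates may be differentiated in $t$. The real numbers $A$ and $a_*$ depend only on $h$, and $a_*\to0$ as $h\to0$.

\section{Symbolic dynamics near $c=2$}

In this section $h\le h_0$, where $h_0$ is small and fixed.

\subsection{Representation of orbits by pulses}

Every orbit on the unstable manifold has a unique representation $y_n=\sigma_1Y(h(n-\tau_1),0)$ with $\sigma_1=\pm1$. Put $E_0=0$, and suppose that $y_n=\sigma_jY(h(n-\tau_j),E_{j-1})$ with $|E_{j-1}|\le\varepsilon$. By (2.11) there is a unique pair $(t_j,\bar E_j)$ such that
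\[
\tau_j=t_j+a_j/h,\qquad E_{j-1}=\bar E_j-f_j/2,
\]
where $a_j$ and $f_j$ are the values of $a$ and $f$ at $(t_j,\bar E_j)$. With $E_j=\bar E_j+f_j/2$, Eq.~(2.10) gives, for all $n$,
\[
y_n=\sigma_jY(h(n-t_j)-a_j,E_{j-1})=\sigma_jY(h(t_j-n)-a_j,E_j). \tag{3.1}
\]
If $E_j=0$, the orbit is homoclinic, and we stop with $N=j$. Otherwise (2.9) supplies the next representation, with $\sigma_{j+1}=\sigma_j\sgn E_j$. Thus
\[
E_j-E_{j-1}=f_j,\qquad h(t_{j+1}-t_j)=T(E_j)-a_j-a_{j+1}. \tag{3.2}
\]
Lemma 4 below shows that $|E_j|\le\varepsilon$ never fails. The second relation gives
\[
E_j=\sigma_j\sigma_{j+1}\,e^{-h(t_{j+1}-t_j)-2a_*}\,(1+O(\varepsilon/h)). \tag{3.3}
\]

We call $t_j$ the position of the $j$-th \emph{pulse}. Consecutive positions are at least $8/h^2$ apart. Near $t_j$ we may use the convergence of $P$, and between pulses the bound on $\Phi$. This gives
\[
y_n=\sum_j\tfrac12\sigma_j\sech h(n-t_j)+o(1)\qquad(h\to0), \tag{3.4}
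\]
uniformly in $n$ and in the orbit. The list of pulses is determined by the orbit. By (3.1), reflecting an HO reflects and reverses its list. On $\mathcal M\cap\{h\le h_0\}$ the list varies continuously and $N$ is locally constant, since a new distant pulse would not be small in the supremum norm.

\subsection{The splitting and the forbidden zone}

\begin{lemma}
As $h\to0$,
\[
A=\Big(\frac{\pi^2\Theta}{8}+o(1)\Big)h^{-4}e^{-\pi^2/h}. \tag{3.5}
\]
The HOs with one pulse are exactly the primary orbits. Every orbit on the unstable manifold satisfies $|E_j|\le CA/h$ for all $j$.
\end{lemma}

\begin{proof}
The orbits of Lemma 3 have no second pulse, so $E_1=0$. By symmetry they have $t_1=0$ and $t_1=\frac12$.

We use the relation between action and lobe area \cite{MMP}. Split the action at site $0$, sharing the terms $\frac c2u_0^2-\frac14u_0^4$ equally. Along the unstable manifold, the left half has differential $\frac12(u_1-u_{-1})\,du_0=8h^3p\,dy$. Along the stable manifold, the right half has differential $-8h^3p\,dy$. Thus $\Delta=8h^3\oint p\,dy$ around the lobe between the two orbits.

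In the chart $IP(h\tau',E')$ we have $dp\wedge dy=2\sinh h\;dE'\wedge d\tau'$, and the stable manifold is $E'=0$. The unstable manifold is $\tau'=t_1-a_1/h$, $E'=f_1$. By (2.11),
\[
\Delta=16h^3\sinh h\,\big(A/\pi+O(\varepsilon^2/h)\big).
\]
Lemma 3 now gives (3.5). In particular $\varepsilon^2/A$ is exponentially small, so $f(t,0)$ vanishes only for $t\in\frac12\mathbb Z$. The orbits of Lemma 1 have one pulse and account for all these zeros.

For the last assertion, consider $(\tau_j,E_{j-1})\mapsto(\tau_{j+1},E_j)$ with $\tau$ taken modulo one. This is the map
\[
G:(t+a/h,\;E-f/2)\mapsto(t-a/h,\;E+f/2),
\]
followed by the shear $\tau\mapsto\tau+T(E)/h$. By (2.10), $G$ preserves area. Its net flux is $\int_0^1f\,dt=0$. So the composition has the intersection property on each side of $E=0$.

Let $K$ be a large constant. Near $E=\pm KA/h$ use the coordinate $J=(T(E)-2a_*)/h$, for which $dJ/dE\sim-1/(hE)$. Let $J_*$ be the integer nearest to $J(\pm KA/h)$. On the complex domain $|{\rm Im}\,\tau|\le1$, $|J-J_*|\le1$, the map is
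\[
(\tau,J)\mapsto(\tau+J+O(1/K),\;J+O(1/K))
\]
for small $h$. Moser's twist theorem \cite{SM} states that a real analytic map of this form with the intersection property has an invariant circle, a graph over $\tau$, once the errors are below an absolute constant. Fixing $K$ large, we obtain one circle on each side of $E=0$.

The embedding $G$ takes the annulus between the circles to the annulus between their images, and the shear preserves $E$. Hence an orbit that starts at $E_0=0$ stays between the circles.
\end{proof}

\subsection{Pinning of pulses and identification of words}

\begin{lemma}
There is a constant $L_*$ with the following property. Let $\mathcal C$ be the component of $\mathcal M$ containing the branch of $S$. Suppose that either
\begin{enumerate}
\item[(i)] $\mathcal C$ contains an orbit with $h\le h_0$, $N\ge2$ and all $t_{j+1}-t_j\ge L_*$, or
\item[(ii)] $L_*\le L(S)<\infty$.
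\end{enumerate}
Then all blocks of $S$ are primary. Every orbit in $\mathcal C$ with $h\le h_0$ has one pulse for each block, with the same sign, and $|t_j-z_j|\le1$.
\end{lemma}

\begin{proof}
Suppose an HO has $t_j\in\frac12\mathbb Z$. Since $f$ is odd and periodic, $E_j=E_{j-1}$. By (3.1), the whole orbit is then symmetric about $t_j$. Hence $j=(N+1)/2$ and $2t_j=t_1+t_N$.

Thus every pulse except the middle one is confined to an open interval between consecutive points of $\frac12\mathbb Z$. For $N\ge2$ this confines $t_1+t_N$ to an open interval of length one. The middle pulse can therefore visit at most one point of $\frac12\mathbb Z$.

Start from the orbit in (i). We have found open intervals $J_j\ni t_j$, of length at most one, whose endpoints lie in $\frac12\mathbb Z$ and cannot be reached. Let $\mathcal K$ consist of all HOs with $h\le h_0$, the same $N$ and signs, and $t_j\in J_j$. It is open and closed in $\mathcal M\cap\{h\le h_0\}$.

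Consider a point of $\mathcal K$ with $h=h_0$. If $L_*$ is large, all $E_j$ are as small as we wish, by (3.3). Then $f(t_j,0)$ is small, so $t_j$ is close to some $z_j'\in\frac12\mathbb Z$ in the closure of $J_j$. Let $S'$ be the word with primary blocks of centres $z_j'$ and signs $\sigma_j$. By (3.1) near the pulses, and by the bound on $\Phi$ between them, the orbit is uniformly close to $U_{S'}$. By Lemma 2 it lies on the branch of $S'$, which is transversal for all $h\ge h_0$.

Adjoin to $\mathcal K$ these finitely many branches over $h\ge h_0$. The union is open and closed in $\mathcal M$, so it contains $\mathcal C$. Letting $c\to\infty$ shows that $S$ is one of the words $S'$. This proves the lemma in case (i).

In case (ii), Lemma 2 and (3.4) show that the branch at $h_0$ has one pulse within $1/h_0$ of each $z_j$, and no other. After enlarging $L_*$, case (i) applies.
\end{proof}

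\section{Collisions of homoclinic orbits}

\subsection{The collision parameter}

\begin{theorem}
\begin{enumerate}
\item[(a)] The four primary words have $c_b=2$. For every $L_0$ there is $c_1>2$ such that $c_e(S)\ge c_1$ for all words with $L(S)<L_0$.
\item[(b)] There are absolute constants $L_0$ and $C$ such that, for every word with $L_0\le L<\infty$, each $c\in[c_e,c_b]$ satisfies (1.2) with $|R|\le C$.
\item[(c)] Uniformly in the word, $R\to0$ as $d\sqrt L\to\infty$. This holds in particular if $N=o(\sqrt L)$.
\end{enumerate}
Consequently $c_e(S)>2$ for every word that is not primary.
\end{theorem}

\begin{proof}
(a) The first statement is Lemma 1, which also shows that each primary branch is a whole component of $\mathcal M$. Suppose the component of another word contains an orbit with small $h$. By Lemma 4 and (3.3), this orbit has $N\ge2$, and its pulse distances have a lower bound that tends to infinity as $h\to0$. Lemma 5(i) gives $L(S)\ge L_0$ once $h$ is below a threshold depending only on $L_0$.

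(b) Define
\[
X(h)=Ae^{hL+2a_*},\qquad
\log X=hL-\frac{\pi^2}h+\log\frac{\pi^2\Theta}{8h^4}+o(1). \tag{4.1}
\]
Take any orbit in the component of $S$ with $h\le h_0$. By Lemma 5 and (3.3),
\[
E_j/A=(r_j(h)+O(h))/X. \tag{4.2}
\]
Lemma 4 and the bound $|f_j|\le A+O(\varepsilon^2)$ then give two necessary conditions for existence:
\[
X\ge h/C,\qquad(1+h)X\ge d(h)-Ch. \tag{4.3}
\]

We next derive an opposite inequality at a tangency. Differentiate (3.2) with respect to $t_1$ along the unstable manifold. Tangency means $\dot E_0=\dot E_N=0$. Put $m=\max|\dot t_j|\ge1$ and $e=\max|\dot E_j|$. Since $T'(E)\sim-1/E$, the second relation in (3.2) gives $e\le C(hm+e)\max|E_i|$. Hence $e\le Chm\max|E_i|$. The first relation gives $|\partial_tf(t_j,\bar E_j)\,\dot t_j|\le3e$. At an index with $|\dot t_j|=m$ we obtain
\[
|\cos2\pi t_j|\le Ch/X+C\varepsilon^2/A.
\]
Use $|\sin|\ge1-|\cos|$ in the first relation of (3.2), together with (4.2). This shows that at a tangency
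\[
(1-h)X\le d(h)+Ch. \tag{4.4}
\]

Write $c_b=2\cosh h_b$. Lemma 2 gives $h_b<h_0$, and (4.3) gives $h_b>0$. As $h\downarrow h_b$ the positions $t_j$ stay bounded, so the branch has limit points in $\mathcal M$. None of them is transversal, or the branch would continue. Thus (4.3) and (4.4) both hold at $h_b$, and $h_b/C\le X(h_b)\le C$. By (4.1),
\[
h=\frac\pi{\sqrt L}\Big(1+O\Big(\frac{\log L}{\sqrt L}\Big)\Big) \tag{4.5}
\]
for $h=h_b$. The first inequality in (4.3) extends (4.5) to every point of the component with $h\le h_b$.

For such $h$ we have $r_j(h)=r_j|r_j|^\gamma$ with $\gamma=O(L^{-1/2}\log L)$. The map $r\mapsto r|r|^\gamma$ has derivative $1+o(1)$ on $L^{-2}\le|r|\le1$, and its values are $O(L^{-2})$ for smaller $|r|$. Therefore
\[
d(h)=(1+o(1))\,d+O(L^{-2}). \tag{4.6}
\]
Write $X=(d+L^{-1/2})e^{-R'}$. Solving (4.1) for $h^2$, and using (4.5) and $c-2=h^2+O(h^4)$, gives (1.2) with $R=R'+o(1)$. By (4.3) and (4.6), $R'\le C$ at all these points, which bounds $c_e$ from below. By (4.4), $R'\ge-C$ at $h_b$, which bounds $c_b$ from above.

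(c) If $d\sqrt L\to\infty$, then $L\to\infty$, and the terms $Ch$ and $L^{-1/2}$ are $o(d)$. The same inequalities now give $R'\le o(1)$ at all these points and $R'\ge-o(1)$ at $h_b$.
\end{proof}

Read at a fixed parameter, the same estimates give a nearly sharp grammar.

\begin{corollary}
For small $h$, consecutive pulses of any HO are at least
\[
\frac{\pi^2}{h^2}-\frac{5\log(1/h)+C}h
\]
apart. Conversely, a word is realized by a transversal HO on its branch whenever
\[
L(S)\ge\frac{\pi^2}{h^2}-\frac{4\log(1/h)-C}h.
\]
Neither of the coefficients $5$ and $4$ can be improved.
\end{corollary}

\begin{proof}
The first bound follows from Lemma 4 and (3.3). The inequality $X(h_b)\le C$ bounds $L$ by an expression of the second form at $h_b$. That expression decreases in $h_b$, so $h_b<h$ if the constant in the hypothesis is large enough.

Words with two blocks have $d=1$ and $X(h_b)\to1$, so $4$ is optimal. Now take equal signs $\sigma_j$, $N=2L$ and $L_j=L+|j-L|$. Then $d\le\pi/\sqrt L$ for large $L$, and $X(h_b)$ is comparable to $h_b$. So $5$ is optimal.
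\end{proof}

\subsection{Colliding pairs and symmetric orbits}

To \emph{move} block $k$ means to replace it by the primary block with the same sign $\sigma_k$ and centre
\[
z_k'=z_k+\tfrac12(-1)^{2z_k}\sgn(r_k-r_{k-1}).
\]
This changes exactly one symbol of the word.

\begin{theorem}
Fix $N\ge2$ and $0<\delta<1$. Let $S$ have $N$ primary blocks, with $L$ sufficiently large.
\begin{enumerate}
\item[(a)] Suppose $|r_j-r_{j-1}|\le(1-\delta)d$ for all $j\ne k$. Obtain $S'$ by moving block $k$. Then $c_b(S)=c_b(S')$, and the two branches converge to the same orbit there.
\item[(b)] Suppose $S$ is symmetric or antisymmetric, and the inequality holds for all $j\ne k,N+1-k$. Obtain $S'$ by moving both of these blocks. Then $c_s(S)=c_s(S')$, and the two branches converge to the same orbit there.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $h_1$ be the larger of the two values of $h_b$. Take a limit point of each branch as $h\downarrow h_1$. At least one of them is a tangency. Both branches have $|t_j-z_j|\le2$, so (4.2)--(4.4) apply to both, with $X$ and $r_j$ computed from $S$. Since $d\ge2/N$, we have $X(h_1)=d+o(1)$ as $L\to\infty$.

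We first locate the two limit points. Let $h_1\le h\le h_0$. If $X(h)\ge10$, then (3.2) and (4.2) give $|\sin2\pi t_j|\le\frac12$ for all $j$. If $X(h)\le10$, then (4.5) holds and $X\ge d-o(1)$. In that case $|\sin2\pi t_j|\le1-\delta+o(1)$ for $j\ne k$. At $h_0$ each pulse is close to its block centre. So for $j\ne k$ we have $|t_j-z_j|<\frac14$ along both branches.

On a transversal branch, a reflection symmetry at one parameter persists at all others, by local uniqueness. By the first step of Lemma 5, $t_k$ is therefore constant or avoids $\frac12\mathbb Z$. In either case it stays within $\frac12$ of its own block centre. At $h_1$ we have $\sin2\pi t_k=\sgn(r_k-r_{k-1})+o(1)$. Hence $t_k=(z_k+z_k')/2+o(1)$ for both limit points.

Now fix $h=h_1$. By contraction, the second relations in (3.2) determine the $E_j$ as analytic functions of the positions on the complex polydisc $|t_j-z_j|\le2$, and (3.3) holds there. The first relations, divided by $A$, are then uniformly $o(1)$-close to the decoupled system
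\[
\sin2\pi t_j=(r_j-r_{j-1})/d.
\]
By Cauchy's estimates they are also close to it in $C^2$ on a smaller polydisc. Both limit points lie near the same solution of this system.

The equations with $j\ne k$ are uniformly nondegenerate there, and they determine those $t_j$ as functions of $t_k$. There remains one scalar equation whose second derivative is close to $\pm4\pi^2$. The tangency is a double root of it, and so is its only root nearby. Thus the two limit points coincide. As they were arbitrary, both branches converge to this tangency.

(b) The indices $k$ and $N+1-k$ differ, since $r_j=r_{j-1}$ at a middle block. Restrict (3.2) to lists invariant under the reflection. A middle pulse is then fixed, and its equation holds identically. Among the independent equations only one is critical, and its pulse avoids $\frac12\mathbb Z$. A null vector with the symmetry of the orbit gives a symmetric variation of the list, hence a degeneracy of the restricted system. The proof of (a) now applies with $c_s$ in place of $c_b$.
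\end{proof}

As an example take $S=+0^m\pm$, for which $L=m+1$ and $d=1$. For large $m$, the colliding symmetric pairs are
\[
\begin{array}{lll}
m\text{ odd:}&({+}0^m{+},\ {+}{-}0^{m-2}{-}{+}),&({+}0^m{-},\ {-}{+}0^m{-}{+}),\\[2pt]
m\text{ even:}&({+}0^m{-},\ {+}{-}0^{m-2}{+}{-}),&({+}0^m{+},\ {-}{+}0^m{+}{-}).
\end{array}
\]
They collide at
\[
c_s=2+\frac{\pi^2}L-\frac\pi{L^{3/2}}\Big[2\log L+\log\frac\Theta{8\pi^2}+o(1)\Big].
\]
For $m=4$ and $m=5$ these are the pairs found numerically in rows 41, 44, 46 and 47 of the table in \cite{BZ}.

\section{Summary}

We have determined which HOs of (1.1) can be continued from large $c$ to the neighbourhood of $c=2$. Only the four primary words reach $c=2$. Any other word comes close exactly when its blocks are primary and far apart, and its collision parameter is then given by (1.2). The formula holds for the first tangency, for the collision within a symmetry class and for the end of the whole connected component. It places no restriction on the number of blocks. When one block or one symmetric pair dominates, the partner in the collision is obtained by moving it half a site. The results are asymptotic: we have not computed $L_0$ or $C$, and for short words we prove only that they end at some $c>2$.

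\end{document}
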